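\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\bR}{\mathbf R}
\newcommand{\tX}{\tilde X}
\newcommand{\dB}{\underline{\Omega}}
\newcommand{\tO}{\tilde\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
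\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{Differential Forms and Irrational Centers of Normal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a normal complex variety, we compare the zeroth cohomology sheaf of the $p$th Du Bois complex, the direct image of the $p$-forms on a resolution, and the reflexive $p$-forms. Arapura and Hiatt showed that they agree when the first $p$ higher direct images of the structure sheaf of the resolution vanish. We replace this by an optimal condition on the dimensions of their supports. It follows from a sharp bound that holds on every normal variety, and we prove a converse for the Du Bois complex. For Cohen--Macaulay log canonical varieties, we determine exactly the degrees in which the sheaves differ. The only obstructions are smooth factors and cone structures along the non-rational locus.
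\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our ground field is $\C$. Let $X$ be an irreducible normal variety of dimension $n$ with singular locus $S$, and let $f:\tX\to X$ be a projective log resolution that is an isomorphism over $X\setminus S$. There are inclusions of coherent sheaves
\begin{equation}\label{eq:chain}
\Omega^p_{X,h}\subseteq \tO^p_X\subseteq \tO^p_X(\log)\subseteq \Omega^{[p]}_X .
\end{equation}
Here $\Omega^p_{X,h}=\cH^0(\dB^p_X)$ comes from the Du Bois complex, $\tO^p_X=f_*\Omega^p_{\tX}$, the third sheaf allows logarithmic poles along the exceptional divisor, and $\Omega_X^{[p]}$ consists of all $p$-forms on the smooth locus. For rational singularities the four sheaves coincide, by Kebekus and Schnell \cite{KS}. The main theorem of Arapura and Hiatt \cite[Thms. 0.1, 4.2]{AH} says that they coincide, and that $\depth_S(\dB^p_X)\ge2$, if $R^if_*\cO_{\tX}=0$ for $1\le i\le p$.

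Our first result is that only the last of these direct images has to vanish, provided that the others have small support. We put $\dim\emptyset=-\infty$.

\begin{thm}\label{thm:A}
Let $p<n$. If
$$\dim\supp R^if_*\cO_{\tX}<p-i\quad\text{for }1\le i\le p,$$
then the inclusions \eqref{eq:chain} are equalities and $\depth_S(\dB^p_X)\ge2$.
\end{thm}

For instance, if $X$ has rational singularities outside a finite set and $0<p<n$, then $R^pf_*\cO_{\tX}=0$ suffices. None of the $p$ inequalities can be relaxed, even when all the other higher direct images are zero (Example \ref{ex:sharp}).

The theorem follows from a bound that requires no hypothesis on the singularities. For a coherent sheaf $\cF$ and a point $\eta\in X$, not necessarily closed, let $\ell_\eta(\cF)$ be the length of the largest finite length submodule of $\cF_\eta$. It is nonzero exactly when $\eta$ is an associated point of $\cF$.

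\begin{thm}\label{thm:B}
If $\eta$ has dimension $d$ and codimension $c\ge2$, then for all $p$,
$$\ell_\eta\big(\Omega^{[p]}_X/\Omega^p_{X,h}\big)\le\sum_{i=1}^{c-2}\binom{d}{p-i}\ell_\eta(R^if_*\cO_{\tX})+\binom{d+1}{n-p}\ell_\eta(R^{c-1}f_*\cO_{\tX}).$$
\end{thm}

Binomial coefficients $\binom ab$ are zero unless $0\le b\le a$. Equality holds when $X$ is the product of $\A^d$ with a sufficiently positive cone over any projective manifold. The version for the Du Bois complex is Theorem \ref{thm:bound}.

For the depth statement there is a converse, once we keep only the part of $R^if_*\cO_{\tX}$ that forms can detect. Let $\Sigma_i\subseteq\supp R^if_*\cO_{\tX}$ be the locus where the fiber of $f$ has $F^iH^i\neq0$.

\begin{thm}\label{thm:C}
Let $0\le m\le n$. Then $\depth_S(\dB^p_X)\ge2$ for all $p\ge m$ if and only if $\tO^n_X$ is reflexive and $\dim\Sigma_i<m-i$ for all $i\ge1$.
\end{thm}

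One would most like a necessary and sufficient condition for equality of the sheaves themselves, in a single degree. No such condition can be stated in terms of the higher direct images and the fibers of $f$ (Example \ref{ex:quartic}), and we do not have one for arbitrary normal varieties. We can give one for Cohen--Macaulay log canonical varieties. On a log canonical variety the last inclusion in \eqref{eq:chain} is an equality \cite[Thm. 1.5]{GKKP}, so two inclusions remain.

Let $N$ be the support of $\Omega^{[n]}_X/\tO^n_X$. If $X$ is Cohen--Macaulay, this is the non-rational locus. Let $Z$ be a component of $N$, and let $z\in Z$ be a general closed point. Define $r(Z)$ to be the largest $r$ such that the analytic germ $(X,z)$ has $(\C^r,0)$ as a direct factor. Call $Z$ \emph{conical} if $(X,z)$ can be defined, in coordinates $(t,x)$ with $Z=\{x=0\}$, by equations that are weighted homogeneous in $x$ for some positive integer weights.

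\begin{thm}\label{thm:D}
Suppose that $(X,\Delta)$ is log canonical for some effective $\Q$-divisor $\Delta$.
\begin{enumerate}
\item $\tO^p_X\ne\Omega^{[p]}_X$ if and only if $n-r(Z)\le p\le n$ for some component $Z$ of $N$.
\item If $X$ is Cohen--Macaulay, then $\Omega^p_{X,h}\ne\tO^p_X$ if and only if $n-1-r(Z)\le p\le n-1$ for some conical component $Z$ of $N$.
\end{enumerate}
\end{thm}

Park \cite[Cor. 1.2]{Pa} proved that on a log canonical variety, $p$-forms extend to $\tX$ when $p$ is less than the codimension of the non-rational locus. Part (1) gives the exact range. Part (2) shows that a Cohen--Macaulay log canonical variety is quasi-rational in the sense of \cite{AH}, meaning that $\Omega^p_{X,h}=\tO^p_X$ for all $p$, if and only if no component of $N$ is conical. The lengths of the two quotients are computed in Theorem \ref{thm:lc}.

\section{Descent of differential forms}

In this section, schemes are separated and of finite type over $\C$, and may be reducible. The dimension of a point is that of its closure. We write $\Gamma_\eta\cF\subseteq\cF_\eta$ for the submodule of elements killed by a power of $\mathfrak m_\eta$, so that $\ell_\eta(\cF)$ is its length.

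\subsection*{Cocycles}
By Huber and J\"order \cite{HJ}, the functor $W\mapsto\Omega^p_h(W)=H^0(W,\dB^p_{W})$ is a sheaf for the $h$-topology, in which proper surjections are coverings, and the Du Bois complex computes its cohomology. Everything depends only on $W_{red}$. Sections of this sheaf are called $h$-forms. We use the following properties.
\begin{enumerate}
\item Pullback along a proper surjection is injective. By passing to a resolution, it follows that an $h$-form which vanishes on a closed subset and on its complement is zero.
\item If $W$ is the union of two closed subsets, then $h$-forms on them that agree on the intersection glue.
\item A closed $h$-form $\gamma$ of degree $p$ has a class $[\gamma]\in H^p(W,\C)$, functorially in $W$. If $W$ is proper, then all $h$-forms are closed, and $\Omega^p_h(W)\cong F^pH^p(W,\C)$ \cite{DB}.
\end{enumerate}

Let $g:W\to T$ be a proper surjection with connected fibers. Write $\delta$ for the \v Cech differential of this covering, so that $\delta\alpha=p_2^*\alpha-p_1^*\alpha$ for a form $\alpha$ on $W$.

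\begin{defn}
Let $\cZ^p_g$ be the coherent sheaf on $T$ whose sections are the $h$-forms $\beta$ of degree $p$ on $W\times_TW$ such that $p_{23}^*\beta-p_{13}^*\beta+p_{12}^*\beta=0$ on $W\times_TW\times_TW$.
\end{defn}

\begin{lemma}\label{lem:cone}
The cone of $\dB^p_T\to\bR g_*\dB^p_W$ has no cohomology in negative degrees, and its $\cH^0$ is $\cZ^p_g$. The map $\delta$ embeds $g_*\Omega^p_{W,h}/\Omega^p_{T,h}$ in $\cZ^p_g$.
\end{lemma}

\begin{proof}
Let $I^\bullet$ be an injective resolution of the $h$-sheaf $\Omega^p_h$. The augmented \v Cech complex of an injective sheaf is exact. So the cone of $I^\bullet(T)\to I^\bullet(W)$ is quasi-isomorphic, through $\delta$, to the total complex of
$$I^\bullet(W\times_TW)\to I^\bullet(W\times_TW\times_TW)\to\cdots,$$
which starts in degree $0$. The same holds over every open subset of $T$. This gives the first statement, and the second is the sheaf axiom.
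\end{proof}

\begin{lemma}\label{lem:fiber}
Let $x\in T$ be a closed point with fiber $F$. Then $\Gamma_x\cZ^0_g=0$. For $p>0$, there is an injection
$$\Gamma_x\cZ^p_g\to\Omega^p_h(F),\qquad\beta\mapsto\gamma,$$
such that $\beta|_{F\times F}=\delta\gamma$. The germ $[\gamma]\in H^p(F,\C)=(R^pg_*\C)_x$ is supported at $x$.
\end{lemma}

\begin{proof}
Fix $y\in F$, and let $\gamma=\beta|_{\{y\}\times F}$. Restricting the cocycle identity to $\{y\}\times F\times F$ gives $\beta|_{F\times F}=\delta\gamma$. Since $\beta$ vanishes outside $F\times F$, it is determined by $\delta\gamma$. If $p=0$, then $\gamma$ is constant, so $\beta=0$.

Let $p>0$. Since $\gamma$ is closed, $d\beta$ vanishes on $F\times F$ and on its complement. Hence $\beta$ is closed. Extend $[\gamma]$ to a class $u\in H^p(g^{-1}B,\C)$, where $B$ is an analytic neighborhood of $x$. The classes $[\beta]$ and $p_2^*u-p_1^*u$ agree on $F\times F$. By proper base change, they agree over $B$ after we shrink it. If $x'\in B\setminus\{x\}$ and $g(y')=x'$, then $\beta$ vanishes on $\{y'\}\times g^{-1}(x')$. Therefore $u$ restricts to zero on $g^{-1}(x')$.
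\end{proof}

The next lemma is the Hodge symmetry argument familiar from van Straten--Steenbrink \cite{SS} and Namikawa \cite{Na}.

\begin{lemma}\label{lem:conj}
Let $g:W\to T$ be any proper morphism, and let $\gamma$ be a nonzero $h$-form of degree $p$ on the fiber $F$ over a closed point $x$. Then the complex conjugate of $[\gamma]$ has nonzero image in $(R^pg_*\cO_W)^{an}_x$.
\end{lemma}

\begin{proof}
Choose a surjection $F_0\to F$ with $F_0$ smooth and projective. The image of the class in $H^p(F_0,\cO_{F_0})$ is the conjugate of a nonzero holomorphic form.
\end{proof}

\subsection*{Slices}
Let $\eta\in T$ have dimension $d$. After shrinking $T$, choose functions $t_1,\dots,t_d$ that give a transcendence basis of the residue field of $\eta$. Let $K$ be an algebraic closure of $\C(t_1,\dots,t_d)$, and denote base change along $\Spec K\to\A^d$ by a prime. Choose a point $x\in T'$ over $\eta$. It is a closed point, and we call $(T',x)$ the \emph{slice} at $\eta$. Since $K$ is isomorphic to $\C$ as a field, results about closed points of complex varieties apply to it.

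The map $\cO_{T,\eta}\to\cO_{T',x}$ is flat, and $\mathfrak m_\eta$ generates $\mathfrak m_x$. So pullback to the slice preserves lengths, and commutes with local cohomology and higher direct images. For $I\subseteq\{1,\dots,d\}$, write $dt_I=\bigwedge_{j\in I}dt_j$.

\begin{lemma}\label{lem:slice}\leavevmode
\begin{enumerate}
\item The pullback of $\dB^p_T$ to $T'$ has a filtration $G^0\supseteq\dots\supseteq G^{d+1}=0$ with
$$Gr_G^a\simeq\bigoplus_{|J|=a}dt_J\wedge\dB^{p-a}_{T'}.$$
\item If $0\ne\beta\in\Gamma_\eta\cZ^p_g$, then there are an integer $i$ with $p-d\le i\le p$ and a set $I$ with $|I|=i+d-p$, such that $\Gamma_x\cZ^i_{g'}\ne0$ and $\beta\wedge dt_I\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V\to T$ is a morphism from a smooth scheme, then $V'$ is smooth over $K$. Filter the pullback of $\Omega^p_V$ to $V'$ by letting $G^a$ be generated by the forms divisible by some $dt_J$ with $|J|=a$. This is functorial in $V$, and $Gr^a_G=\bigoplus dt_J\wedge\Omega^{p-a}_{V'/K}$. A simplicial resolution of $T$ pulls back to one of $T'$, and (1) follows.

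For (2), let $V_0$ be a resolution of $W\times_TW$. The conditions that a form on $V_0$ descend to $W\times_TW$ and be a cocycle say that certain alternating sums of its pullbacks to smooth schemes vanish. The base changes of these conditions define $\cZ^\bullet_{g'}$. Let $a$ be maximal such that the germ of $\beta$ at $x$ lies in $G^a$. Its leading term is then $\sum_{|J|=a}dt_J\wedge\beta_J$, with $\beta_J\in\Gamma_x\cZ^{p-a}_{g'}$. Choose $J$ with $\beta_J\neq0$, let $I$ be its complement, and put $i=p-a$. Then $\beta\wedge dt_I$ pulls back to $\pm dt_1\wedge\dots\wedge dt_d\wedge\beta_J\ne0$.
\end{proof}

For any proper morphism $g:W\to T$, let $\Sigma_i(g)$ be the set of points of $T$ whose geometric fiber has a nonzero $h$-form of degree $i$. This set is constructible. Indeed, over a dense open subset of any subvariety of $T$, these forms are computed as the kernel of a map between the relative forms of two smooth proper families, and generic base change applies. By Lemma \ref{lem:conj}, we have $\Sigma_i(g)\subseteq\supp R^ig_*\cO_W$.

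\begin{cor}\label{cor:descent}
Let $g$ be a proper surjection with connected fibers. If $\dim\Sigma_i(g)<p-i$ for $1\le i\le p$, then $\cZ^p_g=0$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:slice} and \ref{lem:fiber}, an associated point of $\cZ_g^p$ of dimension $d$ would lie in $\Sigma_i(g)$ for some $i$ with $1\le i\le p$ and $d\ge p-i$.
\end{proof}

\section{Differential forms and irrational centers}

We return to $f:\tX\to X$, and write $\cZ^p=\cZ^p_f$ and $\Sigma_i=\Sigma_i(f)$. Let
$$\cD^p=\cH^1(\bR\underline{\Gamma}_S\dB^p_X).$$
This sheaf is coherent, because of the exact sequence
\begin{equation}\label{eq:D}
0\to\Omega^{[p]}_X/\Omega^p_{X,h}\to\cD^p\to\cH^1(\dB^p_X).
\end{equation}
Since $\Omega^p_{X,h}$ is torsion free, $\cD^p$ is the lowest cohomology sheaf of $\bR\underline{\Gamma}_S\dB^p_X$ that can be nonzero. Hence $\Gamma_\eta\cD^p=H^1_\eta(\dB^p_X)$ for $\eta\in S$, and $\depth_S(\dB^p_X)\ge2$ if and only if $\cD^p=0$. Since $\dB^n_X\simeq\bR f_*\Omega^n_{\tX}\simeq\tO^n_X$, we have $\cD^n=\Omega^{[n]}_X/\tO^n_X$.

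\begin{thm}\label{thm:bound}
If $\eta\in X$ has dimension $d$ and codimension $c\ge2$, then
$$\ell_\eta(\cD^p)\le\sum_{i=1}^{c-2}\binom{d}{p-i}\ell_\eta(R^if_*\cO_{\tX})+\binom{d+1}{n-p}\ell_\eta(R^{c-1}f_*\cO_{\tX}),$$
with equality for $p=n$.
\end{thm}

In particular, every associated point of $\cD^p$ is an associated point of some $R^if_*\cO_{\tX}$ with $i>0$. Its closure is thus an irrational center in the sense of Kov\'acs \cite{Kov}.

Before the proof, we recall the properties of $I\dB^p_X=Gr^F_{-p}DR(IC^H_X)[p-n]$ that we need. They come from Saito's theory \cite{Sa1,Sa2}; see \cite[\S8]{KS}, \cite[\S2]{AH} and \cite{PP}.
\begin{enumerate}
\item The map $\Q^H_X[n]\to f_*\Q^H_{\tX}[n]$ factors through a direct summand $IC^H_X$. Thus $\dB^p_X\to\bR f_*\Omega^p_{\tX}$ factors through a direct summand $I\dB^p_X$. For $p=0$, this summand is all of $\bR f_*\cO_{\tX}$.
\item $\bR\cH om(I\dB^p_X,\omega_X^\bullet)\simeq I\dB^{n-p}_X[n]$.
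\item $\cH^q(I\dB^p_X)=0$ if $p+q>n$ or $p<0$.
\end{enumerate}

\begin{prop}\label{prop:closed}
Let $n\ge2$, let $x\in X$ be a closed point, and put $h_i=\ell_x(R^if_*\cO_{\tX})$.
\begin{enumerate}
\item There is an inclusion $\Gamma_x\cZ^p\subseteq H^1_x(\dB^p_X)$. It is an equality if $p\le n-2$ or $h_{n-1}=0$.
\item $\dim H^1_x(\dB^p_X)\le h_p$ for $p\le n-1$, and $\dim H^1_x(\dB^n_X)=h_{n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\tO^p_X$ is torsion free, Lemma \ref{lem:cone} gives an exact sequence
$$0\to\Gamma_x\cZ^p\to H^1_x(\dB^p_X)\to H^1_x(\bR f_*\Omega^p_{\tX}).$$
The last map factors through $H^1_x(I\dB^p_X)$, which is dual to $\cH^{n-1}(I\dB^{n-p}_X)_x$ by local duality. This module has finite length $b_p$, because only finitely many fibers of $f$ have dimension $n-1$. Therefore
\begin{equation}\label{eq:two}
\dim H^1_x(\dB^p_X)\le\dim\Gamma_x\cZ^p+b_p .
\end{equation}
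We have $b_p=0$ for $p\le n-2$, and $b_n=h_{n-1}$. Local duality for $\dB_X^n\simeq\bR f_*\Omega^n_{\tX}$ gives the formula for $p=n$.

Let $V_p$ be the intersection of $\Gamma_xR^pf_*\cO_{\tX}$ with the image of $(R^pf_*\C)_x\to(R^pf_*\cO_{\tX})^{an}_x$. By Lemmas \ref{lem:fiber} and \ref{lem:conj}, sending $\beta$ to the image of $\overline{[\gamma]}$ is an antilinear injection of $\Gamma_x\cZ^p$ into $V_p$. Hence
\begin{equation}\label{eq:V}
\dim\Gamma_x\cZ^p\le\dim V_p\le h_p .
\end{equation}

It remains to bound $b_{n-1}$, for which we use the de Rham differential, as in \cite{SS,KS}. Consider the spectral sequence
$$E_1^{a,b}=\cH^b(I\dB^a_X)^{an}_x\Rightarrow\cH^{a+b-n}(IC_X)_x\otimes\C .$$
Its terms vanish for $a<0$ and for $a+b>n$, and $\cH^0(IC_X)=0$. So $d_1:E_1^{0,n-1}\to E_1^{1,n-1}$ is surjective. The spectral sequence is a direct summand of the one for $\bR f_*\Omega^\bullet_{\tX}$, with the same column $a=0$. Thus $d_1$ has the same kernel as $d:R^{n-1}f_*\cO_{\tX}\to R^{n-1}f_*\Omega^1_{\tX}$ at $x$, and this kernel contains $V_{n-1}$. We obtain
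$$b_{n-1}\le h_{n-1}-\dim V_{n-1}.$$
Together with \eqref{eq:two} and \eqref{eq:V}, this proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume that $\eta\in S$. The slice $X'$ at $\eta$ is normal of dimension $c$, and $f'$ is a resolution. We may discard the components of $X'$ that do not contain $x$. Apply $\bR\Gamma_x$ to the filtration in Lemma \ref{lem:slice}. Since $H^0_x(\dB^i_{X'})=0$ for all $i$, we get
\begin{equation}\label{eq:sandwich}
\dim H^1_x(\dB^{p-d}_{X'})\le\ell_\eta(\cD^p)\le\sum_{i=0}^c\binom d{p-i}\dim H^1_x(\dB^i_{X'}).
\end{equation}
The lower bound comes from the smallest step $G^d$. Now apply Proposition \ref{prop:closed} to $X'$. Here $h_i=\ell_\eta(R^if_*\cO_{\tX})$ and $h_0=0$. The terms $i=c-1$ and $i=c$ combine, because
$$\binom d{p-c+1}+\binom d{p-c}=\binom{d+1}{n-p}.$$
For $p=n$, both ends of \eqref{eq:sandwich} equal $h_{c-1}$.
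\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:B} follows from Theorem \ref{thm:bound} and \eqref{eq:D}. If $p<n$, then the coefficient of $\ell_\eta(R^if_*\cO_{\tX})$ in the bound is nonzero only when $i\le p\le i+d$. This includes the case $i=c-1$, where $i+d=n-1$. Under the hypothesis of Theorem \ref{thm:A}, no point of dimension $d\ge p-i$ lies in the support of $R^if_*\cO_{\tX}$. So $\cD^p$ has no associated points, and it is zero.
\end{proof}

\begin{rmk}
For $p=n-1$, the hypothesis of Theorem \ref{thm:A} is equivalent to the reflexivity of $\tO^n_X$, and the equality of the sheaves is then \cite[Thm. 1.6]{KS}. Extension to $\tX$ below the codimension of the bad locus is the subject of theorems of Flenner \cite{Fl} and Park \cite{Pa}. Burke \cite[Cor. D]{Bu1} proved the conjecture of Musta\c t\u a and Popa \cite{MP} that
\begin{equation}\label{eq:burke}
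\depth(\cO_X)\ge i+2\ \Longrightarrow\ \depth(\dB^i_X)\ge2 ,
\end{equation}
where depth is measured at closed points. Like the hypothesis in \cite{AH}, this asks for vanishing in a whole initial range of degrees. We use \eqref{eq:burke} only in Lemma \ref{lem:rho}.
\end{rmk}

\begin{ex}\label{ex:sharp}
Let $Y$ be a connected projective manifold of dimension $c-1\ge1$, and let $L$ be ample with $H^i(Y,L^m)=0$ for $i,m>0$. Put
$$X=\Spec\Big(\bigoplus_{m\ge0}H^0(Y,L^m)\Big)\times\A^d,$$
and let $\eta$ be the generic point of $\{\text{vertex}\}\times\A^d$. Then $\ell_\eta(R^if_*\cO_{\tX})=h^{0,i}(Y)$ for $i>0$. Let $v$ be a fiber coordinate on the total space of $L^{-1}$, and consider the reflexive forms
$$\gamma\wedge dt_I\quad(\gamma\in H^0(Y,\Omega^i_Y),\ i>0),\qquad\gamma\wedge\frac{dv}v\wedge dt_I\quad(\gamma\in H^0(Y,\Omega_Y^{c-1})).$$
An $h$-form has no residue along $Y\times\A^d$, and its restriction there comes from $\A^d$. So, as $\gamma$ runs through bases, these forms are linearly independent over $\C(t)$ modulo $h$-forms. Counting them shows that equality holds in Theorems \ref{thm:B} and \ref{thm:bound} for every $p$.

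Given $1\le i\le p<n$, take $d=p-i$ and $Y=Y_0\times\PP^{n-1-p}$, where $Y_0\subset\PP^{i+1}$ is a smooth hypersurface of degree $i+2$. Then $R^if_*\cO_{\tX}$ is the only nonzero higher direct image, its support has dimension $p-i$, and $\Omega^p_{X,h}\ne\tO^p_X$.
\end{ex}

\section{A converse for the Du Bois complex}

In this section we prove Theorem \ref{thm:C}. The point is to extend a form on a fiber to a cocycle. We need to know that a flat family cannot acquire forms on a special fiber.

\begin{lemma}\label{lem:flat}
Let $g:W\to T$ be flat and proper, with $T$ smooth and connected. If $\Sigma_i(g)$ is nonempty, then it contains the generic point of $T$.
\end{lemma}

\begin{proof}
Suppose not. After base change to a curve, we may assume that $T$ is a curve and that $\Sigma_i(g)$ is a single closed point $s$. By flatness, every component of $W$ dominates $T$. So there is a proper surjection $\pi:V\to W$, with $V$ smooth, such that $g\pi$ is flat and projective. The sheaves $R^j(g\pi)_*\omega_V$ are torsion free by Koll\'ar \cite[Thm. 2.1]{Ko}, hence locally free. By duality, the sheaves $R^j(g\pi)_*\cO_V$ are locally free too, and so commute with base change.

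Let $\gamma$ be a nonzero $h$-form of degree $i$ on $W_s$, and extend $[\gamma]$ to a class $u$ over a disc around $s$. By Lemma \ref{lem:conj}, $\pi^*\bar u$ defines a nonzero analytic section of $R^i(g\pi)_*\cO_V$. For $s'\ne s$ close to $s$, the fiber $V_{s'}$ is smooth and this section is nonzero at $s'$. Hence the image of $H^i(W_{s'})\to H^i(V_{s'})$ is a Hodge substructure with $h^{0,i}\ne0$, and so with $h^{i,0}\ne0$. By strictness, $F^iH^i(W_{s'},\C)\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\tO^n_X$ is reflexive and $\dim\Sigma_i<m-i$ for $i\ge1$. Let $\eta\in S$ have dimension $d$, codimension $c$ and slice $(X',x)$. The case $p=n$ of Theorem \ref{thm:bound} gives $\ell_\eta(R^{c-1}f_*\cO_{\tX})=0$. So $H^1_x(\dB^i_{X'})=\Gamma_x\cZ^i_{f'}$ for all $i$, by Proposition \ref{prop:closed}. By Lemma \ref{lem:fiber}, this group is nonzero only if $i\ge1$ and $\eta\in\Sigma_i$, in which case $i+d<m$. Now \eqref{eq:sandwich} gives $\ell_\eta(\cD^p)=0$ for $p\ge m$.

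Conversely, suppose that $\cD^p=0$ for $p\ge m$. Taking $p=n$ shows that $\tO^n_X$ is reflexive. Assume that there are $i\ge1$ and a point $\eta\in\Sigma_i$ of dimension $d$ with $i+d\ge m$, and choose them with $d$ maximal. Then $\eta\in S$. Let $(X',x)$ be the slice, let $F$ be the fiber over $x$, and choose $0\ne\gamma\in\Omega^i_h(F)$. A point of $X'$ of dimension $d'$ lies over a point of $X$ of dimension $d+d'$, with the same geometric fiber. So maximality gives:
\begin{equation}\label{eq:max}
\text{if $b\ge1$ and $\Sigma_b(f')$ has a point of dimension $d'>0$, then $b+d'<i$.}
\end{equation}

By flattening \cite{RG}, resolution of singularities and noetherian induction, we can partition $X'\setminus\{x\}$ into finitely many smooth connected locally closed subsets $T^\circ$, each equipped with
\begin{enumerate}
\item a resolution $T\to\overline{T^\circ}$ that is an isomorphism over $T^\circ$;
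\item a closed subscheme $W\subseteq\tX'\times_{X'}T$, flat over $T$, and equal to the whole fiber product over $T^\circ$.
\end{enumerate}
The fibers of $W\to T$ are connected, by Zariski's connectedness theorem. Let $D\subset T$ be the preimage of $x$, and suppose it is nonempty. Then $\dim T>\dim D\geq 0$. If $b\ge1$ and $\Sigma_b(W_D\to D)\neq\emptyset$, then Lemma \ref{lem:flat} and \eqref{eq:max} give $\dim D<i-b$. By Corollary \ref{cor:descent}, the map $W_D\to D$ has no nonzero cocycles of degree $i$. In particular, $\delta\gamma$ pulls back to zero on $W_D\times_DW_D$.

Let $V\subseteq\tX'\times_{X'}\tX'$ be the union of the images of the schemes $W\times_TW$. It is closed, and contains the complement of $F\times F$. We have shown that $\delta\gamma$ vanishes on $V\cap(F\times F)$. So $\delta\gamma$ on $F\times F$ and $0$ on $V$ glue to an $h$-form. It satisfies the cocycle identity over $x$ and over $X'\setminus\{x\}$, hence everywhere. This is a nonzero element of $\Gamma_x\cZ^i_{f'}\subseteq H^1_x(\dB^i_{X'})$. By \eqref{eq:sandwich}, $\cD^{i+d}\ne0$, which is a contradiction.
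\end{proof}

\begin{rmk}
The case $m=0$ is closely related to work of Burke \cite{Bu2}. Extending a result of Hiatt, he shows in different notation that all $\cZ^p$ vanish if $\dB^0_X\simeq\bR f_*\cO_{\tX}$. He also shows that their vanishing forces all $\Sigma_i$ with $i>0$ to be empty. Flattening and Koll\'ar's theorem are used there as well, to pass from general fibers to special ones. Theorem \ref{thm:C} allows the fibers to carry forms, and determines the largest $p$ with $\cD^p\ne0$.
\end{rmk}

\section{Criterion for log canonical singularities}

In this section $(X,\Delta)$ is log canonical, with $\Delta\ge0$. Recall that $N=\supp\Omega^{[n]}_X/\tO^n_X$. For a component $Z$ of $N$, put $\epsilon(Z)=1$ if $Z$ is conical, and $\epsilon(Z)=0$ otherwise. The proof will show that $r(Z)$ and $\epsilon(Z)$ do not depend on the general point used to define them. The following statement implies Theorem \ref{thm:D}.

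\begin{thm}\label{thm:lc}\leavevmode
\begin{enumerate}
\item The associated points of $\Omega^{[p]}_X/\tO^p_X$ are generic points of $N$. At the generic point of $Z$, this sheaf has length $\binom{r(Z)}{n-p}$.
\item If $X$ is Cohen--Macaulay, then the associated points of $\tO^p_X/\Omega^p_{X,h}$ are generic points of $N$. At the generic point of $Z$, this sheaf has length $\epsilon(Z)\binom{r(Z)}{n-1-p}$.
\end{enumerate}
\end{thm}

In the Cohen--Macaulay case, the left side of Theorem \ref{thm:B} at the generic point of $Z$ is therefore $\binom{r(Z)+\epsilon(Z)}{n-p}$.

The sheaves do not depend on $f$, so we take $f$ to be the functorial log resolution. Then every vector field on $X$ lifts to $\tX$ and is tangent to each exceptional divisor \cite[\S4]{GKK}. We say that a reflexive form \emph{extends} if it is holomorphic on $\tX$. We use the criterion of Kebekus and Schnell \cite[Thm. 1.1]{KS}: a reflexive $p$-form $\alpha$ extends if and only if the $n$-forms
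\begin{equation}\label{eq:KS}
\alpha\wedge dg_1\wedge\dots\wedge dg_{n-p},\qquad d\alpha\wedge dg_1\wedge\dots\wedge dg_{n-p-1}
\end{equation}
extend for all local holomorphic functions $g_j$. It is enough to take the $g_j$ among the coordinates of an embedding.

\subsection*{Extension of forms}

\begin{lemma}\label{lem:omega}
The associated points of $\Omega^{[n]}_X/\tO^n_X$ are the generic points of $N$. Near the generic point of a component $Z$, the sheaf $\Omega^{[n]}_X$ has a generator $\omega$ with at most simple poles on $\tX$, and $\tO^n_X=I_Z\omega$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of an associated point. After shrinking $X$, there is a reflexive $n$-form $\omega$ that has poles on $\tX$, such that each polar divisor $E$ has image $Z$. In terms of the discrepancy,
$$-1\ge\ord_E\omega=a(E,X,\Delta)+\ord_Ef^*(\operatorname{div}\omega+\Delta).$$
Since $a(E,X,\Delta)\ge-1$ and $\operatorname{div}\omega+\Delta$ is effective, the pole is simple and $Z\not\subseteq\supp\operatorname{div}\omega$. So $\omega$ is a generator after further shrinking, and $h\omega$ extends if and only if $h\in I_Z$. In particular, $Z$ is a component of $N$.
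\end{proof}

Fix a component $Z$, with generic point $\eta$, dimension $d$ and codimension $c$. We work in an analytic neighborhood of a general closed point $z\in Z$. There $N=Z$ is smooth, Lemma \ref{lem:omega} applies, and functions $t_1,\dots,t_d$ on $X$ restrict to coordinates on $Z$. The exceptional divisors that map into $Z$ are smooth over $Z$, and so are their intersections with the other exceptional divisors.

Since $Z$ is the image of an exceptional divisor, every vector field is tangent to $Z$. Let $\cV$ be the image of $T_X\to T_Z$, which is a subbundle near $z$. By Rossi's theorem \cite{Ro}, a germ has $(\C^r,0)$ as a factor if and only if it has $r$ vector fields that are independent at the base point. So $\cV$ has rank $r(Z)$.

Every reflexive $(n-1)$-form is $\iota_\xi\omega$ for a unique vector field $\xi$, and $dg\wedge\iota_\xi\omega=\xi(g)\omega$.

\begin{lemma}\label{lem:div}
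The following hold near $z$.
\begin{enumerate}
\item If a vector field $\xi$ vanishes along $Z$, then $d\iota_\xi\omega\in I_Z\omega$.
\item A reflexive $p$-form $\alpha$ extends if and only if $\alpha\wedge dg_1\wedge\dots\wedge dg_{n-p}\in I_Z\omega$ for all $g_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_\xi\omega=d\iota_\xi\omega=h\omega$, and let $E$ be a polar divisor of $\omega$. Then $\Res_E\omega=\sigma\wedge dt_1\wedge\dots\wedge dt_d$, where $\sigma$ is a nonzero relative logarithmic form of top degree. The field $\xi|_E$ is tangent to the fibers of $E\to Z$. Taking residues gives $h(s)\sigma=d\iota_\xi\sigma$ on the fiber $E_s$. Global logarithmic forms on a projective manifold are closed \cite[3.2.14]{De}, so $h|_Z=0$. This proves (1).

For (2), the condition is clearly necessary. If it holds, write $\alpha\wedge dg_1\wedge\dots\wedge dg_{n-p-1}=\iota_\xi\omega$. The condition says that $\xi$ vanishes along $Z$. By (1), the second form in \eqref{eq:KS} extends as well.
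\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}(1)]
The locus where a form $\alpha$ fails to extend is the union of the corresponding loci for the forms \eqref{eq:KS}. By Lemma \ref{lem:omega}, it is a union of components of $N$. This proves the first statement.

Put $k=n-p$. Near $z$, the formula
$$\alpha\wedge dg_1\wedge\dots\wedge dg_k=P(g_1,\dots,g_k)\,\omega$$
defines an alternating operator $P$ that is a vector field in each variable. So $P$ restricts to a section of $\bigwedge^kT_Z$, all of whose contractions with $(k-1)$-forms lie in $\cV$. Such a section lies in $\bigwedge^k\cV$. We obtain a map $\Omega^{[p]}_X\to\bigwedge^k\cV$, whose kernel is $\tO^p_X$ by Lemma \ref{lem:div}. It is surjective, since it sends $\iota_{\xi_1}\cdots\iota_{\xi_k}\omega$ to $\pm\xi_1\wedge\dots\wedge\xi_k|_Z$.
\end{proof}

\subsection*{Forms on the resolution and cone structures}
For the rest of the proof, $X$ is Cohen--Macaulay. Near $\eta$, define
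$$\rho^p:\tO^p_X\to\bigoplus_{I,E}f_*\Omega^{n-1}_E,\qquad\rho^p(\alpha)=\big((\alpha\wedge dt_I)|_E\big),$$
where $|I|=n-1-p$, and $E$ runs through the exceptional divisors with image $Z$. The target is a torsion free $\cO_Z$-module. The rank of $\rho^p$ can be computed on the analytic stalk at $z$, using any coordinates $t_j$ on $Z$.

\begin{lemma}\label{lem:rho}
The associated points of $\tO^p_X/\Omega^p_{X,h}$ are generic points of $N$. At $\eta$, the kernel of $\rho^p$ is $\Omega^p_{X,h}$.
\end{lemma}

\begin{proof}
For the moment, let $\eta$ be any associated point, of dimension $d$ and codimension $c$, and let $\alpha$ represent a nonzero element of $\Gamma_\eta(\tO^p_X/\Omega^p_{X,h})$. Apply Lemma \ref{lem:slice}(2) to $\delta\alpha$. We get $i$ and $I$ such that $\Gamma_x\cZ^i_{f'}\ne0$, and such that the form $\theta=\alpha\wedge dt_I$, of degree $i+d$, is not an $h$-form at $\eta$. The slice is Cohen--Macaulay of dimension $c$, so \eqref{eq:burke} and Proposition \ref{prop:closed} give $i\ge c-1$. By Lemma \ref{lem:fiber}, $i\le c-1$. Thus $i=c-1$, and $\ell_\eta(R^{c-1}f_*\cO_{\tX})\ne0$ by Proposition \ref{prop:closed}. By the case $p=n$ of Theorem \ref{thm:bound} and Lemma \ref{lem:omega}, $\eta$ is the generic point of a component $Z$ of $N$.

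An $(n-1)$-form on $\tX$ is an $h$-form on $X$ if and only if it restricts to zero on every exceptional divisor. Indeed, an $h$-form of this degree vanishes on $S$, since $\dim S\le n-2$. Conversely, if a form vanishes on $f^{-1}(S)$, then its image under $\delta$ vanishes over $S$ and over $X\setminus S$.

This shows that $\rho^p$ kills $h$-forms. If $\alpha$ is not an $h$-form at the generic point of $Z$, then its class is supported on $Z$ there, by the first paragraph. The $(n-1)$-form $\theta$ above is then an $h$-form away from $Z$, but not at $\eta$. So $\theta|_E\ne0$ for some $E$ with image $Z$, and $\rho^p(\alpha)\neq 0$.
\end{proof}

If $Z$ is conical at $z$, with coordinates $(t,x)$ and weights $a_j>0$, then $e=\sum a_jx_j\partial/\partial x_j$ is a vector field on $X$, which we call an \emph{Euler field}. It generates an action of the circle on the germ, and this action lifts to $\tX$. For isolated singularities, the idea of obtaining an Euler field from a form on the exceptional divisor goes back to Wahl \cite{Wa}; see also Vosegaard \cite{Vo}.

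\begin{lemma}\label{lem:euler}
The component $Z$ is conical at $z$ if and only if $\rho^{n-1}\ne0$. In this case, there are an Euler field $e$ and an invariant generator $\omega$ with the following properties.
\begin{enumerate}
\item The form $\theta=\iota_e\omega$ extends, and $\rho^{n-1}(\theta)\ne0$.
\item Every invariant form $\alpha$ that extends satisfies $\iota_e\alpha=0$.
\item Every element in the image of $\rho^{n-1}$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a computation. Suppose that $\iota_\xi\omega$ extends and restricts nontrivially to $E$, a connected component of an exceptional divisor over a small ball in $Z$. Since $\xi$ is tangent to $E$, the form $\omega$ must have a pole along $E$, which is simple. The residue of $\iota_\xi\omega$ is zero, so $\xi$ vanishes along $E$. Hence $\xi$ acts on the conormal bundle of $E$ by a holomorphic function $\lambda$, and
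\begin{equation}\label{eq:res}
(\iota_\xi\omega)|_E=\lambda\Res_E\omega .
\end{equation}
The fibers of $E\to Z$ are compact and connected, so $\lambda$ is a function on $Z$.

Suppose that $\rho^{n-1}\ne0$. As $z$ is general, we can choose $\xi$ and $E$ as above with $\lambda(z)\ne0$. Dividing by a unit gives a vector field $e$ with $\lambda=1$. Let $y\in E$ lie over $z$, and let $v$ be a local equation of $E$ at $y$. Then $e/v$ is transverse to $E$. Complete $v$ to coordinates by first integrals of $e/v$. We get $e=uv\,\partial/\partial v$ with $u|_E=1$. After replacing $v$ by $v\exp\int_0^v(u^{-1}-1)\,dv/v$, we have
$$e=v\,\partial/\partial v .$$
The field $e$ vanishes along $Z$, so its flow acts on the germ $(X,z)$. At time $2\pi\sqrt{-1}$, the flow is the identity near $y$. Since the germ $(X,z)$ is irreducible, the flow at that time is the identity on it. Thus $e$ generates a circle action.

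Replace the $t_j$ by their averages, which does not change their restrictions to $Z$. By taking Fourier components and using Nakayama's lemma, choose generators $x_j\neq 0$ of $I_Z$ with $e(x_j)=a_jx_j$ for integers $a_j$. They vanish on $E$, so the formula for $e$ at $y$ gives $a_j>0$. The functions $(t,x)$ embed the germ. Its ideal is invariant under the circle, and is therefore generated by weighted homogeneous elements. So $Z$ is conical at $z$. An invariant holomorphic form at $y$ involves neither $v$ nor $dv$, which gives (2) for this $e$.

Conversely, let $e$ be any Euler field. Some Fourier component of $\omega$ is still a generator, so we may assume that $d\iota_e\omega=a\omega$ for an integer $a$. Lemma \ref{lem:div} shows that $a=0$, and that $\theta=\iota_e\omega$ extends. Let $U_0$ be a small ball in the smooth locus, and consider the action map
$$\phi:\{|s|<1\}\times U_0\to X,\qquad\phi(s,(t,x))=(t,(s^{a_j}x_j)).$$
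Since $\theta$ is invariant and $\iota_e\theta=0$, we have $\phi^*\theta=p_2^*\theta$. As $f$ is projective, $\phi$ lifts to $\tX$ outside a subset of codimension two. The lift maps a dense open subset of $\{0\}\times U_0$ into $f^{-1}(Z)$, and the $(n-1)$-form $\theta$ has nonzero pullback to this subset. Hence $\rho^{n-1}(\theta)\ne0$.

This proves the equivalence, and (1) for every Euler field. Finally, (3) follows from \eqref{eq:res}, because $\omega$ is invariant and the circle acts trivially on $Z$.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $Z$ be conical, with $e$, $\omega$ and $\theta$ as above.
\begin{enumerate}
\item A reflexive $(n-1)$-form killed by $\iota_e$ is a holomorphic multiple of $\theta$.
\item Let $\beta$ be an invariant reflexive $(n-2)$-form with $\iota_e\beta=0$. Near some point of $Z$ arbitrarily close to $z$, there is a vector field $\xi$ such that $dt_j\wedge\beta=\xi(t_j)\theta$ for all $j$.
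\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, we may replace $X$ by a closed $\C^*$-invariant subspace of $B\times\C^l$, where $B$ is a ball in $Z$. Cover $U=X\setminus Z$ by the sets $U_j=\{x_j\ne0\}$, and put $\nu_j=dx_j/(a_jx_j)$. If $\iota_e\kappa=0$, then $\kappa=\iota_e(\nu_j\wedge\kappa)$ on $U_j$. So the kernel of $\iota_e$ on $\Omega^{[n-1]}_U$ is $\cO_U\theta$, and (1) follows by normality.

For (2), the forms $\nu_j\wedge\beta$ are local solutions of $\iota_e\mu=\beta$. The obstruction to a solution on $U$ is the class of the cocycle $(\nu_i-\nu_j)\wedge\beta$ in $H^1(U,\cO_U\theta)$. If $c\ge3$, this group is zero, because $X$ is Stein and Cohen--Macaulay \cite{Sc}. In this case put $\tau=0$.

Suppose that $c=2$, so that $\beta$ has degree $d$. The quotient $Y=U/\C^*$ is normal and projective over $B$, and its general fiber is a curve. The fibers are connected, since the invariant functions on $U$ are the functions on $B$. After replacing $B$ by a smaller ball, not necessarily containing $z$, we may assume that $Y\to B$ is smooth. Invariant forms killed by $\iota_e$ descend to $Y$, so the cocycle has a class in
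$$H^1(Y,\omega_Y)\cong H^0(B,\omega_B),$$
where the isomorphism is integration over the fibers. The cocycle $\nu_i-\nu_j$ is a nonzero multiple of the Chern class of an ample line bundle on $Y$. So if we perform the construction with the pullback of $\tau\in H^0(B,\omega_B)$ in place of $\beta$, we get a fixed nonzero multiple of $\tau$. We can therefore choose $\tau$ so that the class of $\beta-\tau$ vanishes.

In both cases $\beta-\tau=\iota_e\mu$ for a reflexive $(n-1)$-form $\mu$ on $U$, and hence on $X$. Write $\mu=-\iota_\xi\omega$. Since $dt_j\wedge\tau=0$ and $e(t_j)=0$, we get $dt_j\wedge\beta=\iota_e(dt_j\wedge\iota_\xi\omega)=\xi(t_j)\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}(2)]
By Lemma \ref{lem:rho}, it remains to compute the rank of $\rho^p$. We may assume that $k=n-1-p\ge0$. If $Z$ is not conical, then $\rho^{n-1}=0$ by Lemma \ref{lem:euler}, and so $\rho^p=0$.

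Suppose that $Z$ is conical. Take $e,\omega,\theta$ from Lemma \ref{lem:euler}, and take the $t_j$ invariant. Let $\alpha$ be a $p$-form that extends. By Lemma \ref{lem:euler}(3), averaging $\alpha$ does not change $\rho^p(\alpha)$. So we may assume that $\alpha$ is invariant, and then $\iota_e\alpha=0$. By Lemma \ref{lem:koszul}(1),
$$dt_I\wedge\alpha=P(dt_I)\,\theta\qquad(|I|=k),$$
where the coefficients are invariant functions, that is, functions of $t$. They define a section $P$ of $\bigwedge^kT_Z$. Since $\rho^{n-1}(\theta)\ne0$, this identifies the image of $\rho^p$ with a submodule $M\subseteq\bigwedge^kT_Z$. We claim that $M=\bigwedge^k\cV$.

For $|J|=k-1$, apply Lemma \ref{lem:koszul}(2) to $\beta=dt_J\wedge\alpha$. It shows that the contraction of $P$ with $dt_J$ lies in $\cV$ on a nonempty open subset of $Z$. This then holds near $z$, because $\cV$ is a subbundle. Hence $P\in\bigwedge^k\cV$.

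Conversely, let $\xi_1,\dots,\xi_k$ be vector fields, and put $\alpha=\iota_{\xi_1}\cdots\iota_{\xi_k}\iota_e\omega$. This form extends by Lemma \ref{lem:div}, since $e$ vanishes along $Z$. As $dt_j\wedge\theta=0$, we have $dt_I\wedge\alpha=\pm\det(\xi_a(t_b))_{b\in I}\,\theta$. So $\rho^p(\alpha)$ corresponds to $\pm\xi_1\wedge\dots\wedge\xi_k|_Z$. This proves the claim, and $\rho^p$ has rank $\binom{r(Z)}k$.
\end{proof}

We finish with examples that show the roles of the invariants and of the hypotheses.

\begin{ex}
Let $X=\{x_1^3+x_2^3+x_3^3+tx_1x_2x_3=0\}$, with $t^3\ne-27$. This threefold is log canonical, $N$ is the $t$-axis, and $N$ is conical. The projectivized normal cone of $N$ is a family of elliptic curves with varying $j$-invariant, so $r(N)=0$. Hence $\Omega^1_{X,h}$ is reflexive and all $2$-forms extend, although $R^1f_*\cO_{\tX}$ is supported in codimension two. Both statements fail for the product of an elliptic cone with a line.
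\end{ex}

\begin{ex}\label{ex:quartic}
Put $g_4=x_1^4+\dots+x_4^4$ and $g_5=x_1^2x_2^2x_3$. Let $X_0$ and $X_1$ be neighborhoods of the origin in $\{g_4=0\}$ and $\{g_4+g_5=0\}$. Both are resolved by one blow-up, with the Fermat quartic surface $Q$ as exceptional divisor, of discrepancy $-1$. Both have $R^1f_*\cO=0$ and $R^2f_*\cO=\C$. The first is conical.

The second is not. The initial forms of the partial derivatives of $g_4+g_5$ are a regular sequence, so the initial ideal of the Jacobian ideal is $(x_1^3,\dots,x_4^3)$. It does not contain $g_5$. By Euler's identity, $g_4+g_5$ does not lie in its Jacobian ideal, so $X_1$ is not quasi-homogeneous. By Theorem \ref{thm:D}, the sheaves \eqref{eq:chain} coincide for $p=2$ on $X_1$, but not on $X_0$.
\end{ex}

\begin{ex}
Theorem \ref{thm:C} fails if the depth condition is replaced by equality of the sheaves. Let $v$ be the tautological section on the total space of $\cO(-1,-1)$ over $\PP^3\times\PP^1$, with homogeneous coordinates $x_j$ and $u_0,u_1$. Let $\tX$ be a neighborhood of $E=Q\times\PP^1$ in the hypersurface $g_4+vu_0g_5=0$. Contract $E$ by the map to the cone over the Segre embedding, and normalize, to get a fourfold $X$ with an isolated singularity. Then $R^if_*\cO_{\tX}=H^i(E,\cO_E)$ for $i>0$, which is nonzero only for $i=2$.

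By Theorem \ref{thm:B}, the sheaves \eqref{eq:chain} coincide for $p\ne2$, and so $2$-forms extend by \eqref{eq:KS}. The fiber of $\tX$ over $[1:0]\in\PP^1$ is the blow-up of $X_1$. So every $2$-form restricts to zero on $Q$, hence on $E$, and is an $h$-form. Thus $\Omega^p_{X,h}$ is reflexive for all $p$, while $\Sigma_2\ne\emptyset$.
\end{ex}

\begin{ex}
The Cohen--Macaulay hypothesis in Theorem \ref{thm:D}(2) is needed. A cone over an abelian surface is log canonical, with $n=3$ and $N$ a point. But $\Omega^1_{X,h}\ne\tO^1_X$, by Example \ref{ex:sharp}.
\end{ex}

\end{document}
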